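\documentclass{amsart}

\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Non-isomorphic subfactors of the free group factor]{Non-isomorphic subfactors of the free group factor associated to a single planar algebra}
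\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $\lambda\ge 4$, the free group factor has a continuum of
pairwise non-isomorphic irreducible subfactors of index $\lambda$, all with
the Temperley-Lieb planar algebra. Every subfactor planar algebra with
unbounded weights arises from infinitely many non-isomorphic subfactors of it.
\end{abstract}

\maketitle

Kodiyalam and Sunder \cite{KdySnd2009} computed the factors that the
construction of \cite{GnnJnsShl2010} attaches to a finite-dimensional Kac
algebra. They conjectured that each interpolated free group factor $LF(r)$
has subfactors with every planar algebra of finite depth. The existence
problem is now closed. The conjecture follows from \cite{GnnJnsShl2011} or
\cite{KdySnd2011}; every subfactor planar algebra is realised in $LF(\infty)$
by \cite{PpaShl2003}; and the $LF(r)$, $1<r\le\infty$, are all isomorphic by
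\cite{OAI2026} (see also \cite{Shl2026}). This leaves the question of
uniqueness: does the planar algebra of a subfactor of $LF(2)$ determine the
subfactor?

We prove that uniqueness fails at every index at which infinite depth is
possible. For each $\lambda\ge4$ there is a continuum of pairwise
non-isomorphic subfactors $N\subseteq M$ of index $\lambda$, with
$N\cong M\cong LF(2)$, whose planar algebra is Temperley-Lieb. In fact any
countable set of weighted graphs of modulus $\sqrt\lambda$, other than
$A_\infty$, can be built into such a subfactor and then recovered from its
isomorphism class. Further, if the weights on the principal graph of a
subfactor planar algebra $P$ are unbounded, then $P$ is the planar algebra of
infinitely many pairwise non-isomorphic subfactors of $LF(2)$. We do not
settle the case of finite depth, nor every case of bounded weights.

Subfactors of the hyperfinite factor with an amenable planar algebra are
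classified by it \cite{Ppa1994}, and continuous families with the same
non-amenable planar algebra were found in \cite{BscNcrPpa2007} and
\cite{BrtVas2015}. Our examples include the amenable Temperley-Lieb planar
algebra of index $4$. They come from the amalgamated free product method of
Popa and Shlyakhtenko \cite{PpaShl2003}, applied to arbitrary module
categories. For a group, the result is essentially a free Bernoulli shift over
a union of coset spaces. To tell the examples apart we look for non-hyperfinite
subalgebras that are left fixed by infinitely many bimodules. The tools are
Popa's spectral gap argument \cite{Ppa2008} and the intertwining arguments of
\cite{InaPtrPpa2008}. Non-amenable fixed subalgebras play a similar part, for
the modular group, in \cite{HdyShlVas2019}.

Background occupies the first three sections: module categories in \S1, the
Temperley-Lieb case in \S2, and amalgamated free products in \S3. The
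subfactors are constructed in \S4. The invariant is defined and computed in
\S5. In \S6 we produce module categories from unbounded weights, and \S7
contains the main theorem.

\section{Planar algebras and their module categories}

All von Neumann algebras have separable predual, and homomorphisms between
them are normal $*$-homomorphisms. Let $P$ be a (spherical) subfactor planar
algebra of modulus $\delta>1$. We pass freely between $P$ and its unitary
multitensor category $\cC=\bigoplus_{i,j\in\{0,1\}}\cC_{ij}$. This has simple
units $1_0,1_1$ and is generated by an object $X\in\cC_{01}$ and its conjugate
$\bar X$. The dimension of $Y$ is written $d_Y$, so $d_X=\delta$. The numbers
$d_k$ for $k\in\Irr\cC$ are the \emph{weights} of $P$, and $P$ has infinite
depth when $\Irr\cC$ is infinite. We write $k\subseteq Y$ if $k$ is a summand
of $Y$, and often omit the symbol $\ot$ between objects.

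An \emph{action} of $\cC$ on a pair of $II_\infty$-factors
$(\cM_0,\Tr)$, $(\cM_1,\Tr)$ is a unitary tensor functor that assigns to each
non-zero $Y\in\cC_{ij}$ a unital homomorphism $\rho_Y:\cM_j\to\cM_i$ with
$\Tr\circ\rho_Y=d_Y\Tr$, and to morphisms intertwiners. Suppose that it is
fully faithful, and let $p\in\cM_1$ be a non-zero finite projection. Then
\begin{equation}\label{corner}
N=\rho_X(p\cM_1p)\subseteq\rho_X(p)\cM_0\rho_X(p)=M
\end{equation}
is an extremal subfactor of index $\delta^2$ with planar algebra $P$; we fix
the shading of $\cC$ so that this is so. Tensoring \eqref{corner} with
$B(\ell^2)$ gives back $\rho_X(\cM_1)\subseteq\cM_0$, and the $\rho_Y$ are the
homomorphisms generated by this inclusion and its conjugate. Hence the
subfactor determines the action.

\begin{definition}
A \emph{traced module} over $\cC$ is a semisimple left $\cC$-module
$C^*$-category $\cK=\cK_0\oplus\cK_1$, with $\cC_{ij}\cK_j\subseteq\cK_i$,
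finite-dimensional morphism spaces and countably many simple objects, together
with a faithful positive trace $\Tr$ on its endomorphism algebras such that
\begin{equation}\label{partial}
\Tr(f)=\Tr\big((\mathrm{tr}_Y\ot\mathrm{id})(f)\big)\qquad(f\in\End(Y\ot m)).
\end{equation}
Here $\mathrm{tr}_Y\ot\mathrm{id}$ is the partial trace given by the standard
solutions of the conjugate equations for $Y$. We write $t(m)=\Tr(1_m)$.
\end{definition}

Compare \cite{Sch2013} and \cite{JnsPnn2019}. The \emph{weighted graph}
$\Lambda(\cK)$ has even vertices $\Irr\cK_0$, odd vertices $\Irr\cK_1$,
$\dim\Hom(v,X\ot w)$ edges between $v$ and $w$, and weights $t(v)$. Weights
are considered up to a common positive multiple. The module is indecomposable
when its graph is connected. The \emph{regular} module is given by
$\cK_i=\cC_{i0}$ with the categorical trace.

Let $\cK$ be indecomposable. For simple objects $v,w$ put
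$J(v,w)=\{k\in\Irr\cC: w\subseteq k\ot v\}$. If $v'\subseteq Yv$ and
$w'\subseteq Zw$, then Frobenius reciprocity shows that each $k\in J(v',w')$
is a summand of $Zj\bar Y$ for some $j\in J(v,w)$. So the sets $J(v,w)$ are
either all finite or all infinite. In the second case we say that $\cK$ is of
\emph{infinite type}. The regular module is not of infinite type. If $P$ has
infinite depth, a module with finitely many simple objects is of infinite type.

\section{Modules over the Temperley-Lieb planar algebra}

In this section $P$ is the Temperley-Lieb planar algebra of modulus
$\delta\ge2$. A \emph{weighted graph of modulus $\delta$} is a connected
bipartite graph $\Lambda$, with a choice of even and odd vertices and with
weights $t_v>0$ such that the sum of $t_w$ over the edges from $v$ to $w$
equals $\delta t_v$. Its degrees are at most $\delta^2$, since
$t_w\ge t_v/\delta$ for adjacent vertices.

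Each such graph is $\Lambda(\cK)$ for a traced module $\cK$; see
\cite{Jns2000} and \cite{DcmYms2015}. The objects of $\cK$ are
finite-dimensional Hilbert spaces graded by the vertices, and $X$ and $\bar X$
act by tensoring with the edges. The cup at $v$ is
$\sum_e(t_w/t_v)^{1/2}\,\bar e\ot e$, summed over the edges $e$ from $v$ to
$w$, and $\Tr(1_v)=t_v$.

\begin{lemma}\label{tl}
The module of a weighted graph $\Lambda\neq A_\infty$ is of infinite type. For
every $\delta\ge2$ there are infinitely many non-isomorphic such graphs of
modulus $\delta$.
\end{lemma}

\begin{proof}
Write $\Lambda$ also for the adjacency operator. The $k$-th Jones-Wenzl object
acts with multiplicity matrix $U_k(\Lambda)$, where the $U_k$ are the
orthonormal polynomials of the semicircle law $\sigma$ on $[-2,2]$. Suppose
that the module is not of infinite type. Then the spectral measure $\mu_v$ of
$\Lambda$ at each vertex $v$ satisfies $\int U_k\,d\mu_v=0$ for all large $k$.
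So $\mu_v$ has the same moments as a polynomial multiple of $\sigma$, and
therefore equals it. Thus $\|\Lambda\|\le2$ and $\Lambda$ has no eigenvector
in $\ell^2$. The infinite connected graphs of norm at most $2$ are $A_\infty$,
$D_\infty$ and $A_{-\infty,\infty}$. The second has an eigenvector supported
on its two ends of degree one. For the third, $U_k(\Lambda)_{vv}=1$ for all
even $k$. Hence $\Lambda=A_\infty$.

For $\delta=2$, take the even cycles with constant weights. For
$\delta=2\cosh h>2$, take the graph with vertex set $\mathbb Z$ and weights
\[
t_n=\cosh((n-s)h),\qquad 0<s<\tfrac12 .
\]
(These correspond to Podle\'s spheres; see \cite{DcmYms2015}.) The ratio of
the two smallest weights is $\cosh((1-s)h)/\cosh(sh)$, which determines $s$.
\end{proof}

\section{Results from free probability theory}

Fix $Q=LF(\infty)$. In this section $\cA$ is a countable direct sum of type
$I$ factors, with minimal central projections $z_k$ and a faithful normal
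semifinite trace $\Tr$. All algebras containing $\cA$ carry such a trace
extending $\Tr$, and free products over $\cA$ are taken with respect to the
trace preserving conditional expectations.

A bimodule over von Neumann algebras $\cD_1,\cD_2$ is called \emph{coarse} if
it embeds in a multiple of $L^2(\cD_1)\ot L^2(\cD_2)$. Since $\cA$ is atomic,
$L^2(\cD_1)\ot_\cA K\ot_\cA L^2(\cD_2)$ is coarse for every $\cA$-bimodule
$K$. A coarse bimodule stays coarse on restriction along homomorphisms, and a
coarse bimodule over a $II_1$-factor has no non-zero central vector.

\begin{proposition}[\cite{Cnn1976}]\label{gap}
If $S$ is a non-hyperfinite $II_1$-factor, there are unitaries
$u_1,\dots,u_r\in S$ and $\kappa>0$ such that
$\|\xi\|^2\le\kappa\sum_j\|u_j\xi-\xi u_j\|^2$ for every vector $\xi$ of every
coarse $S$-bimodule.\qed
\end{proposition}

\begin{lemma}\label{words}
\begin{itemize}
\item[(1)] The $\cD$-bimodule $L^2(\cD*_\cA\cE)\ominus L^2(\cD)$ is coarse.
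\item[(2)] Let $\varphi,\psi$ be homomorphisms from a $II_1$-factor $S$ to
$\cD$, with $\varphi(1),\psi(1)$ of finite trace. If
$T\in\psi(1)(\cD*_\cA\cE)\varphi(1)$ and $T\varphi(x)=\psi(x)T$ for all
$x\in S$, then $T\in\cD$.
\item[(3)] In $\cD*_\cA\cE*_\cA\cE'$, put $\cM=\cD\vee\cE$ and
$\cM'=\cD\vee\cE'$. As an $\cM'$-$\cM$ bimodule, $L^2(\cD*_\cA\cE*_\cA\cE')$ is
the direct sum of $L^2(\cM')\ot_\cD L^2(\cM)$ and a coarse bimodule.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), cut a reduced word before its first and after its last letter from
$\cE$. This gives the bimodule the form $L^2(\cD)\ot_\cA K\ot_\cA L^2(\cD)$.
For (2), the component of $T$ orthogonal to $L^2(\cD)$ is a central vector in
a coarse $S$-bimodule. For (3), the reduced words in which every letter from
$\cE'$ precedes every letter from $\cE$ span $L^2(\cM')\ot_\cD L^2(\cM)$. Cut
each of the other words before its first letter from $\cE$ and after its last
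letter from $\cE'$. These words span a bimodule
$L^2(\cM')\ot_\cA K\ot_\cA L^2(\cM)$.
\end{proof}

\begin{theorem}[\S2 of \cite{PpaShl2003}]\label{ps}
Let $B\subseteq A$ be properly infinite type $I$ von Neumann algebras with
atomic centres, and let $A$ carry a faithful normal trace that is semifinite on
$B$. If $(B\vot Q)*_BA$ is a factor, it is isomorphic to
$LF(\infty)\vot B(\ell^2)$.\qed
\end{theorem}

We will also use that all amplifications of $LF(\infty)$ are isomorphic to it
\cite{Rdl1992}, and that $LF(\infty)\cong LF(2)$ \cite{OAI2026}. The latter is
needed only to give the factors the name $LF(2)$.

We now recall a standard deformation. Let
\[
\cM=\cD*_\cA(\cA\vot Q)\ \subseteq\ \tM=\cD*_\cA(\cA\vot(Q*Q)).
\]
Write the two copies of $Q$ as generated by free semicircular families $(s_n)$
and $(s_n')$. Let $\alpha_t$ be the automorphism of $Q*Q$ that rotates each
pair $(s_n,s_n')$ through the angle $t$. For a set $F$ of indices $k$, let
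$\theta_t^F$ be the trace preserving automorphism of $\tM$ that is
$\mathrm{id}\ot\alpha_t$ on $\cA z_k\vot(Q*Q)$ for $k\in F$, and the identity
on the remaining summands and on $\cD$. When $F$ is the set of all indices we
write $\theta_t$.

\begin{lemma}\label{deform}
For $x\in L^2(\cM)$, $0\le t\le\pi/2$ and any $F$,
\[
\|\theta^F_t(x)-x\|_2^2\le\|\theta_t(x)-x\|_2^2
\le2\|\theta_t(x)-E_\cM\theta_t(x)\|_2^2 .
\]
\end{lemma}

\begin{proof}
The space $L^2(\cM)$ is spanned by the reduced words whose letters from
$\cA\vot Q$ have the form $z_{k_j}\ot y_j$, with $y_j$ a Wick polynomial of
degree $n_j\ge1$. Words with different sequences $(k_j,n_j)_j$ are orthogonal.
On such a word $E_\cM\theta^F_t$ is multiplication by $(\cos t)^n$, where $n$
is the sum of the $n_j$ with $k_j\in F$. Thus, on $L^2(\cM)$, the operators
$C_F=E_\cM\theta^F_t$ and $C=E_\cM\theta_t$ satisfy $0\le C^2\le C\le C_F\le1$.
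The three terms of the statement are $2\langle(1-C_F)x,x\rangle$,
$2\langle(1-C)x,x\rangle$ and $2\langle(1-C^2)x,x\rangle$.
\end{proof}

\section{Determination of the factors and the planar algebra}\label{construction}

Let $P$ be any subfactor planar algebra, and let $(\cK^s)_{s\in I}$ be a
countable family of indecomposable traced modules over $\cC$. Repetitions are
allowed. We will attach to the family a pair of algebras $\cM_0,\cM_1$ and
homomorphisms $\rho_Y$, and prove the following.

\begin{theorem}\label{main1}
Both $\cM_0$ and $\cM_1$ are isomorphic to $LF(\infty)\vot B(\ell^2)$, and the
$\rho_Y$ form a fully faithful action of $\cC$. Hence \eqref{corner} is a
subfactor with planar algebra $P$ and with $N\cong M\cong LF(2)$.
\end{theorem}

The plan is to let $\cC$ act on two type $I$ algebras, one made from the
regular module and one from all the modules together. We attach to each a copy
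of $Q$ on which $\cC$ acts trivially, and form the free product.

Let $\cK$ be the direct sum of the regular module and all the $\cK^s$. We allow
countable direct sums of objects. The endomorphism algebra of such a sum is a
direct sum of type $I$ factors, with a semifinite trace. Choose a simple object
$m_s\in\cK^s_0$ for each $s$, and put
\[
m=(1_0\oplus X\bar X)\oplus\bigoplus_{s\in I}m_s ,
\]
where the first term lies in the regular module. Rescale the traces on the
summands of $\cK$ so that $t(m)=1$. For $i=0,1$ let $c_i$ be the direct sum of
infinitely many copies of each simple object of $\cC_{i0}$, and set
\[
\cA_i=\End(c_i)\subseteq\End(c_i\ot m)=\cB_i ,
\]
the inclusion being $a\mapsto a\ot1_m$. It preserves $\Tr$, by
\eqref{partial}. Every simple object of $\cK_i$ occurs infinitely often in
$c_i\ot m$, so $\cB_i$ has one summand $B(\ell^2)$ for each $v\in\Irr\cK_i$.
We write $y_v$ for the minimal central projections of $\cB_i$, and $z_k$,
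$k\in\Irr\cC_{i0}$, for those of $\cA_i$.

For non-zero $Y\in\cC_{ij}$, every simple object of $\cC_{i0}$ occurs
infinitely often in $Y\ot c_j$. Choose a unitary $U_Y:Y\ot c_j\to c_i$, the
identity if $Y$ is a unit, and define
\[
\rho_Y:\cB_j\to\cB_i,\qquad
\rho_Y(b)=(U_Y\ot1_m)(1_Y\ot b)(U_Y\ot1_m)^* .
\]
Then $\rho_Y(\cA_j)\subseteq\cA_i$ and $\Tr\circ\rho_Y=d_Y\Tr$. For
$a\in\cA_i$ of finite rank, \eqref{partial} gives
$\Tr(a\rho_Y(b))=\Tr(a'b)$, where
$a'=(\mathrm{tr}_Y\ot\mathrm{id})(U_Y^*aU_Y)$ lies in $\cA_j$. Therefore
$E_{\cA_i}\rho_Y=\rho_YE_{\cA_j}$. Now put
\[
\cD_i=\cB_i\vot Q,\qquad\cE_i=\cA_i\vot Q,\qquad\cM_i=\cD_i*_{\cA_i}\cE_i .
\]
The maps $\rho_Y\ot\mathrm{id}$ on $\cD_j$ and $\cE_j$ agree on $\cA_j$ and
commute with the expectations. So they extend to a homomorphism
$\rho_Y:\cM_j\to\cM_i$, which scales the trace by $d_Y$.

The unitary $U_{YZ}(1_Y\ot U_Z)^*U_Y^*$ conjugates $\rho_Y\rho_Z$ to
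$\rho_{YZ}$. A morphism $f:Y\to Y'$ gives the intertwiner
$U_{Y'}(f\ot1)U_Y^*$ from $\rho_Y$ to $\rho_{Y'}$. These elements lie in
$\cA_i$, which commutes with both copies of $Q$, so the relations hold on all
of $\cM_j$. We have thus defined a faithful unitary tensor functor.

\begin{lemma}\label{full}
This functor is full. In particular, $\cM_0$ and $\cM_1$ are factors.
\end{lemma}

\begin{proof}
First let $Y,Y'\in\cC_{i0}$, and let $T\in\cM_i$ intertwine $\rho_Y$ and
$\rho_{Y'}$. Then $T$ commutes with $1\ot Q\subseteq\cE_i$. Apply
Lemma~\ref{words}(2), with the roles of $\cD$ and $\cE$ exchanged, to $aTa'$
for finite projections $a,a'\in\cA_i$. This shows that $T\in\cE_i$, and hence
that $T\in\cA_i$.

The morphism $U_{Y'}^*TU_Y:Yc_0\to Y'c_0$ commutes with $\End(c_0)$. So it is
given by morphisms $T_c:Yc\to Y'c$, natural in $c\in\cC_{00}$. Its tensor
product with $1_m$ commutes with $\cB_0$, which contains the endomorphisms of
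$c_0\oplus c_0X\bar X$. An isometry from $cX\bar X\subseteq c_0X\bar X$ into
$c_0$ is one of these, so $T_{cX\bar X}=T_c\ot1_{X\bar X}$. Hence
$T_c=T_{1_0}\ot1_c$ for $c=(X\bar X)^n$, and by naturality for all $c$. Thus
$T$ is the image of $T_{1_0}\in\Hom(Y,Y')$.

Every object of $\cC_{i1}$ is a summand of some $ZX$ with $Z\in\cC_{i0}$. By
Frobenius reciprocity, the intertwiners from $\rho_{ZX}$ to $\rho_{Z'X}$ form a
space of the same dimension as those from $\rho_{ZX\bar X}$ to $\rho_{Z'}$. By
the first part this dimension is
$\dim\Hom(ZX\bar X,Z')=\dim\Hom(ZX,Z'X)$. So the functor is full. The last
assertion is the case $Y=Y'=1_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
It remains to identify $\cM_i$; we drop the subscript. Inside $M_2(\cM)$
consider $A=M_2(\cB)$, its diagonal subalgebra $B=\cA\oplus\cB$, and the
diagonal subalgebra $\cE\oplus\cD=B\vot Q$. The algebras $A$ and $B\vot Q$
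generate $M_2(\cM)$, and we claim that they are free over $B$.

A centred element of $A$ has $(1,1)$ entry in $\cB\ominus\cA$ and $(2,2)$
entry zero. So an entry of an alternating product of centred elements is a sum
of words in letters from $\cE\ominus\cA$ and $\cD\ominus\cB$, separated and
flanked by elements of $\cB$. In such a word no two letters from
$\cD\ominus\cB$ are neighbours, and neighbouring letters from $\cE\ominus\cA$
are separated by an element of $\cB\ominus\cA$. Since $\cD\ominus\cB$ is a
$\cB$-bimodule contained in $\cD\ominus\cA$, freeness of $\cD$ and $\cE$ shows
that the word has zero expectation onto $\cB$. This proves the claim. So
$M_2(\cM)=(B\vot Q)*_BA$, and Lemma~\ref{full} and Theorem~\ref{ps} complete
the proof.
\end{proof}

\section{Determination of the probes}

We begin with an invariant of an arbitrary fully faithful action $\rho$ of
$\cC$ on a pair of $II_\infty$-factors $\cM_0,\cM_1$.

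\begin{definition}
A \emph{probe} is a non-zero homomorphism $\varphi:S\to\cM_i$, where $S$ is a
non-hyperfinite $II_1$-factor, such that $\Tr\varphi(1)<\infty$ and
$\varphi(S)'\cap\varphi(1)\cM_i\varphi(1)=\mathbb C\varphi(1)$. It is of
\emph{infinite type} if it is equivalent to a summand of $\rho_k\varphi$ for
infinitely many $k\in\Irr\cC_{ii}$.
\end{definition}

Here equivalence means conjugacy by a partial isometry of $\cM_i$. Comparing
traces shows that the intertwiners from a probe $\varphi$ to $\rho_Z\varphi$
form a space of dimension at most $d_Z$. By Frobenius reciprocity, each
$\rho_Y\varphi$ is therefore a finite direct sum of probes. The equivalence
classes of all these summands are the vertices of a weighted bipartite graph
$\Lambda(\varphi)$. Its edges record the decomposition under $\rho_X$, and the
weight of $\psi$ is $\Tr\psi(1)$.

On the probes of infinite type, let $\sim$ be the equivalence relation
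generated by declaring $\psi\sim\varphi$ in the following two cases.
\begin{itemize}
\item[(a)] $\psi$ is equivalent to a summand of some $\rho_Y\varphi$.
\item[(b)] The image of $\psi$ is contained in the image of $\varphi$.
\end{itemize}
By \S1, the number of $\sim$-classes and the set of weighted graphs of probes
of infinite type are invariants of the subfactor \eqref{corner}. They do not
change under amplification. This section computes them.

\begin{theorem}\label{main2}
Suppose that every $\cK^s$ is of infinite type, and let $\rho$ be the action
constructed in \S\ref{construction}. Then the $\sim$-classes of probes of
infinite type are in bijection with $I$, and
$\Lambda(\varphi)\cong\Lambda(\cK^s)$ for every $\varphi$ in the class
corresponding to $s$.
\end{theorem}

Say that a probe \emph{sits at} $v\in\Irr\cK_i$ if it is equivalent to one with
image in $\cD_iy_v$. By Lemma~\ref{words}(2), a probe sits at no more than one
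$v$. The main point is the next proposition. Its proof rests on the fact that
all but finitely many $\rho_k$ move a given finite set of summands of $\cE_i$
off itself.

\begin{proposition}\label{sits}
Every probe of infinite type sits at some $v$.
\end{proposition}

\begin{proof}
We drop the subscript $i$ and identify $S$ with its image in $p\cM p$, where
$p=\varphi(1)$. As $\cD$ has projections of every finite trace, we may assume
that $p\in\cD$. There are distinct $k_n\in\Irr\cC_{ii}$ and $T_n\in\cM$ such
that, with $\rho_n=\rho_{k_n}$,
\[
T_n^*T_n=p,\qquad T_nx=\rho_n(x)T_n\quad(x\in S).
\]
Form $\tM$ and $\theta^F_t$ as in \S3. Each $\rho_n$ extends to $\tM$, acting
trivially on $Q*Q$, and the extension commutes with $\theta_t$. All the
$\theta_t^F$ fix $p$ and $\rho_n(p)$.

Since $\tM=\cM*_\cA(\cA\vot Q)$, the $\cM$-bimodule
$L^2(\tM)\ominus L^2(\cM)$ is coarse. Hence $S'\cap p\tM p=\mathbb Cp$. The
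normal positive functional $z\mapsto\Tr(T_n^*\rho_n(z)T_n)$ on $p\tM p$ is
invariant under conjugation by the unitaries of $S$. Its density is therefore a
scalar, which evaluation at $p$ shows to be $1$. Consequently
\begin{equation}\label{tracial}
\|\rho_n(z)T_n\|_2=\|z\|_2=\|T_nz\|_2\qquad(z\in p\tM p).
\end{equation}

\smallskip\noindent
\emph{Step 1: the deformation is uniformly small on the $T_n$.} Take
$u_1,\dots,u_r$ and $\kappa$ from Proposition~\ref{gap}, and let
$0\le t\le\pi/2$. Applying $\theta_{-t}$ and using \eqref{tracial}, we get
\begin{align*}
\|\rho_n(u_j)\theta_t(T_n)-\theta_t(T_n)u_j\|_2
&=\|\rho_n(\theta_{-t}(u_j))T_n-T_n\theta_{-t}(u_j)\|_2\\
&\le2\|\theta_t(u_j)-u_j\|_2 .
\end{align*}
The same bound holds with $\theta_t(T_n)$ replaced by its projection
$\theta_t(T_n)-E_\cM\theta_t(T_n)$. This vector lies in
$\rho_n(p)(L^2(\tM)\ominus L^2(\cM))p$, which is a coarse $S$-bimodule when $S$
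acts on the left through $\rho_n$. Proposition~\ref{gap} and
Lemma~\ref{deform} now give, for all $n$ and $F$,
\begin{equation}\label{uniform}
\|\theta^F_t(T_n)-T_n\|_2\le\varepsilon(t),\qquad\text{where }
\varepsilon(t)^2=8\kappa\sum_j\|\theta_t(u_j)-u_j\|_2^2 .
\end{equation}
Note that $\varepsilon(t)\to0$ as $t\to0$.

\smallskip\noindent
\emph{Step 2: the deformation is uniformly small on the unitaries of $S$.} Fix
a unitary $x\in S$ and $\eta>0$. For a finite set $F\subseteq\Irr\cC_{i0}$, let
$\cM_F$ be generated by $\cD$ and the algebras $z_k\ot Q\subseteq\cE$ with
$k\in F$. Choose $F$ so that the contraction $x_0=E_{\cM_F}(x)\in p\cM p$
satisfies $\|x-x_0\|_2\le\eta$. Put $\theta=\theta^F_t$; then
$\theta(x_0)=\theta_t(x_0)$.

We have $\rho_n(z_k\ot q)=\rho_n(z_k)\ot q$, and $\rho_n(z_k)$ is dominated by
the sum of the $z_l$ with $l\subseteq k_nk$. Now $l\subseteq k_nk$ means
$k_n\subseteq l\bar k$. For $k,l\in F$ this happens for only finitely many $n$.
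Fix any other $n$ and write $T=T_n$. Then $\theta$ fixes $\rho_n(\cM_F)$
pointwise. Write $a\approx_c b$ for $\|a-b\|_2\le c$, and
$\varepsilon=\varepsilon(t)$. By \eqref{tracial} and \eqref{uniform},
\begin{align*}
T\theta_t(x)&\approx_\eta T\theta(x_0)\approx_\varepsilon\theta(Tx_0)
\approx_\eta\theta(Tx)=\theta(\rho_n(x)T)\\
&\approx_\eta\theta(\rho_n(x_0)T)=\rho_n(x_0)\theta(T)
\approx_\varepsilon\rho_n(x_0)T\approx_\eta\rho_n(x)T=Tx .
\end{align*}
Since $\eta$ was arbitrary, $\|\theta_t(x)-x\|_2\le2\varepsilon(t)$ for every
unitary $x\in S$.

\smallskip\noindent
\emph{Step 3: conjugating $S$ into $\cD$.} Choose $t=\pi/(2L)$, with $L$ a
positive integer, such that $2\varepsilon(t)<\|p\|_2$. Let $u\in p\tM p$ be the
element of least $2$-norm in the closed convex hull of the $\theta_t(x)x^*$, for
$x$ unitary in $S$. By Step 2, $u\ne0$, and by uniqueness $\theta_t(x)u=ux$ for
all $x\in S$. So $u^*u\in S'\cap p\tM p=\mathbb Cp$, and after scaling $u$ is a
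unitary of $p\tM p$. The unitary
$V=\theta_{(L-1)t}(u)\cdots\theta_t(u)u$ then satisfies
$\theta_{\pi/2}(x)V=Vx$ for $x\in S$.

Apply Lemma~\ref{words}(3) with $\cM'=\theta_{\pi/2}(\cM)$. The component of $V$
in the coarse summand is $S$-central, hence zero. As $\theta_{\pi/2}$ fixes
$\cD$, we may regard $V$ as a non-zero $S$-central vector in
\[
p\big(L^2(\cM)\ot_\cD L^2(\cM)\big)p=pL^2(\langle\cM,e_\cD\rangle)p .
\]
A spectral projection of its absolute value is a non-zero projection of finite
trace in the basic construction that lies under $p$ and commutes with $S$. Its
range is an $S$-$\cD$ subbimodule of $pL^2(\cM)$ of finite dimension over $\cD$.
Cut it by a central projection $y_v$ that does not annihilate it. The resulting
right module over the $II_\infty$-factor $\cD y_v$ is isomorphic to $fL^2(\cD)$,
for a projection $f\in\cD y_v$ of finite trace. Thus there are a homomorphism
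$\psi:S\to f\cD f$ and a non-zero $\xi\in pL^2(\cM)f$ with $x\xi=\xi\psi(x)$
for $x\in S$.

The partial isometry $w\in\cM$ in the polar decomposition of $\xi$ also
satisfies $xw=w\psi(x)$. Then $ww^*$ commutes with $S$, so $ww^*=p$. Also $w^*w$
commutes with $\psi(S)$, so $w^*w\in f\cD f$ by Lemma~\ref{words}(2). Hence
$w^*Sw=\psi(S)w^*w\subseteq\cD y_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For every simple object $v$ of $\cK$, identify $\cB_iy_v$ with $B(\ell^2)$, and
so $\cD_iy_v$ with $B(\ell^2)\vot Q$. Let $\pi:S\to B(\ell^2)\vot Q$ be a
homomorphism with $\pi(1)$ finite and with trivial relative commutant in its
corner. Write $\pi_v$ for $\pi$ regarded as a map into $\cD_iy_v$. By
Lemma~\ref{words}(2), the $\pi_v$ are pairwise inequivalent probes. Every probe
that sits at $v$ is equivalent to some such $\pi_v$.

The ratio $\Tr\pi_v(1)/t(v)$ does not depend on $v$. The map $\rho_Y$ is trivial
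on $Q$, and it embeds $\cB_jy_v$ in $\cB_iy_w$ with multiplicity
$\dim\Hom(w,Y\ot v)$. Therefore
\begin{equation}\label{fusion}
\rho_Y\pi_v\cong\bigoplus_w\pi_w^{\,\oplus\dim\Hom(w,Y\ot v)} .
\end{equation}
So $\Lambda(\pi_v)$ is the weighted graph of the indecomposable summand of $\cK$
containing $v$, and $\pi_v$ is of infinite type exactly when that summand is.
Together with Proposition~\ref{sits}, this shows that the probes of infinite
type are precisely those that sit at a simple object of one of the $\cK^s$.

It remains to see that two such probes are $\sim$-equivalent exactly when they
have the same $s$. Relation (a) preserves $s$, by \eqref{fusion}. Relation (b)
preserves $s$, because $\psi$ then sits wherever $\varphi$ does. Conversely, by
(a) and \eqref{fusion}, two probes with the same $s$ may be assumed to have
their images in the same $\cD_iy_v$. Both images then lie in $g\cD_ig$ for one
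projection $g\in\cD_iy_v$ of finite trace. The inclusion of $g\cD_ig$ in
$\cM_i$ is a probe that sits at $v$, and (b) relates it to both.
\end{proof}

\section{Existence of modules of infinite type}

The aim of this section is the following result.

\begin{theorem}\label{main3}
If the weights of $P$ are unbounded, then $\cC$ has an indecomposable traced
module of infinite type.
\end{theorem}

The module will be a limit of modules that are not of infinite type, observed
from objects of larger and larger dimension.

\begin{lemma}\label{limit}
Let $\cK^n$ be traced modules with simple objects $m_n\in\cK^n_0$. Suppose that
there are infinitely many $j\in\Irr\cC_{00}$ such that $m_n\subseteq j\ot m_n$
for all large $n$, depending on $j$. Then $\cC$ has an indecomposable traced
module of infinite type.
\end{lemma}

\begin{proof}
Normalise the traces so that $t(m_n)=1$, and fix a free ultrafilter on
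$\mathbb N$. Form the $C^*$-category whose objects are symbols $Y\ot m$, for
$Y\in\cC_{i0}$, and whose morphism spaces are the ultraproducts of the spaces
$\Hom(Y\ot m_n,Y'\ot m_n)$. Comparing traces gives
$\dim\Hom(m_n,Z\ot m_n)\le d_Z$, so the dimensions of these spaces are bounded
by $d_Yd_{Y'}$. The dimension of the ultraproduct is therefore the limit of the
dimensions.

The action of $\cC$, the traces and \eqref{partial} pass to the limit. A simple
summand $v$ of $Y\ot m_n$ satisfies $m_n\subseteq\bar Y\ot v$, so
$t(v)\ge1/d_Y$. Hence the limit trace is faithful. Adding subobjects gives a
traced module generated by the simple object $m$, and $J(m,m)$ is infinite.
\end{proof}

We will use connected Q-systems $A,B,\dots$ in $\cC_{00}$ and their bimodules;
$1$ denotes the trivial Q-system. The right $B$-modules in $\cC_{00}$ and
$\cC_{10}$ form a traced module over $\cC$. For a simple $1$-$B$ bimodule $l$,
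the set $J(l,l)$ consists of the simple summands of $l\bar l$. We write
$\iota_A$ for $A$ regarded as a simple $1$-$A$ bimodule, and need two facts.

First, a subobject $A$ of the Q-system $l\bar l$ that contains the unit and is
closed under multiplication and conjugation is a Q-system. It corresponds to an
intermediate subfactor, that is, to a factorisation $l\cong\iota_Al'$ with $l'$
a simple $A$-$B$ bimodule \cite{IzmLngPpa1998}. Second, a given object carries
only finitely many connected Q-system structures, up to unitary equivalence
\cite{IzmKsk2002}.

Call a sequence $(a_n)$ of simple $A$-$B$ bimodules \emph{escaping} if each
non-trivial simple $A$-$A$ bimodule occurs in only finitely many of the
$a_n\bar a_n$. In that case, for any simple $1$-$A$ bimodule $K$,
\begin{equation}\label{simple}
\dim\End(Ka_n)=\dim\Hom(\bar KK,a_n\bar a_n)=1\quad\text{for all large }n .
\end{equation}

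\begin{lemma}\label{reduce}
Suppose that $\cC$ has no indecomposable traced module of infinite type. Let
$(l_n)$ be a sequence of simple $1$-$B$ bimodules. Then, along a subsequence,
$l_n\cong\iota_Al_n'$ for a fixed Q-system $A$ and an escaping sequence
$(l_n')$.
\end{lemma}

\begin{proof}
The multiplicity of $j\in\Irr\cC_{00}$ in $l_n\bar l_n$ is at most $d_j$. Pass
to a subsequence along which, for each $j$, it is eventually a constant $\mu_j$.
By Lemma~\ref{limit}, the set $J=\{j:\mu_j>0\}$ is finite. It contains the unit
and is closed under conjugation. Let $A_n$ be the sum of the isotypic
components of $l_n\bar l_n$ of types in $J$.

Only finitely many simple objects occur in the products $jj'$ with $j,j'\in J$.
For large $n$, those outside $J$ are absent from $l_n\bar l_n$. So $A_n$ is
closed under multiplication, and is a Q-system on the fixed object
$\bigoplus_j j^{\oplus\mu_j}$. Along a further subsequence the $A_n$ are all
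equivalent to one Q-system $A$. Then $l_n\cong\iota_Al_n'$, and
\[
l_n\bar l_n\cong A\oplus\iota_A(l_n'\bar l_n'\ominus1_A)\bar\iota_A .
\]
Each simple object occurs in the last summand for only finitely many $n$. Hence
$(l_n')$ is escaping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that there is no such module. Every simple object of $\cC$ is a summand
of $YlZ$, with $l\in\Irr\cC_{00}$ and with each of $Y,Z$ a unit, $X$ or
$\bar X$. So there are $l_n\in\Irr\cC_{00}$ whose dimensions tend to infinity.
Apply Lemma~\ref{reduce} twice, passing to subsequences. The first application
gives $l_n\cong\iota_Al_n'$, with $(l_n')$ an escaping sequence of $A$-$1$
bimodules. The second gives $\bar l_n'\cong\iota_Bb_n$, with $(b_n)$ an escaping
sequence of $B$-$A$ bimodules. Put $a_n=\bar b_n$. Since
$l_n'\cong a_n\bar\iota_B$, we have $a_n\bar a_n\subseteq l_n'\bar l_n'$. So
$(a_n)$ is escaping too, and the dimensions of $a_n$ and $b_n$ tend to infinity.

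Let $K_0=\iota_A$. Using \eqref{simple} twice at each step, define simple
$1$-$A$ bimodules $K_{r+1}=K_ra_nb_{n'}$, with $n$ and then $n'$ chosen large,
so that $d_{K_r}\to\infty$. We have
$K_r\bar K_r\subseteq K_{r+1}\bar K_{r+1}$, so the sets $J(K_r,K_r)$ increase.
Their union is infinite, because
\[
d_{K_r}^2\le\sum_{j\in J(K_r,K_r)}d_j^2 .
\]
Lemma~\ref{limit}, applied to the $K_r$, gives a contradiction.
\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] Let $\lambda\ge4$. To each countable set $\cG$ of isomorphism classes
of weighted graphs of modulus $\sqrt\lambda$, none of them $A_\infty$, there
corresponds an irreducible subfactor $N_\cG\subseteq M_\cG$ of index $\lambda$
with the Temperley-Lieb planar algebra and with
$N_\cG\cong M_\cG\cong LF(2)$. Distinct sets give non-isomorphic subfactors. In
particular, there is a continuum of such subfactors.
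\item[(2)] Let $P$ be a subfactor planar algebra that has an indecomposable
traced module of infinite type; this holds whenever the weights of $P$ are
unbounded. Then there are infinitely many pairwise non-isomorphic subfactors
$N\subseteq M$ with planar algebra $P$ and with $N\cong M\cong LF(2)$.
\end{itemize}
In both cases the subfactors remain non-isomorphic after arbitrary
amplifications.
\end{theorem}

\begin{proof}
For (1), apply Theorem~\ref{main1} to the modules of the graphs in $\cG$. They
are of infinite type by Lemma~\ref{tl}. By Theorem~\ref{main2}, $\cG$ is the set
of weighted graphs of the probes of infinite type, so it is determined by the
subfactor. Lemma~\ref{tl} also provides infinitely many graphs, and hence a
continuum of sets $\cG$.

For (2), the assertion about unbounded weights is Theorem~\ref{main3}. Apply
Theorem~\ref{main1} to $n$ copies of one module of infinite type. By
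Theorem~\ref{main2}, the resulting subfactor has exactly $n$ classes of probes
of infinite type, so different values of $n$ give non-isomorphic subfactors.
\end{proof}

\begin{remark}
Part (2) also applies to every planar algebra of infinite depth that has a
traced module with finitely many simple objects, whatever its weights. Examples
are the diagonal subfactors of actions of infinite finitely generated groups. In
finite depth there are no probes of infinite type, so our invariant says nothing
about the subfactors of \cite{KdySnd2009}.
\end{remark}

For the hyperfinite factor, uniqueness holds for all amenable planar algebras.
Theorem~\ref{main} suggests that for the free group factor the corresponding
condition is finite depth.

\begin{conjecture}
A subfactor planar algebra arises from exactly one subfactor of $LF(2)$, up to
isomorphism, if and only if it has finite depth.
\end{conjecture}

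\end{document}
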